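\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\def\R{{\bf R}}
\def\E{{\bf E}}
\def\e{\varepsilon}
\def\fa{\varphi}
\def\si{\sigma}
\def\La{\Lambda}
\def\la{\lambda}
\def\pf{\noindent{\it Proof.}~}

\begin{document}

\begin{center}
{\Large Asymptotics of the space-time densities\\ of first hitting for arbitrary closed sets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find the exact asymptotic form of the joint density of the time and the place at which Brownian motion first hits an arbitrary closed set $K$. The formula holds in total variation, uniformly in $K$, in the starting point $x$ and in the time $t$, whenever a visit to $K$ during $[t/2,t]$ is unlikely. It therefore covers both $t\to\infty$ and $t\downarrow0$. It is valid in $\R^d$, for Bessel processes of nonnegative order, on all complete manifolds of nonnegative Ricci curvature and, for bounded times, under any lower Ricci bound. The leading term is the survival probability times the equilibrium measure of $K$ for the weight $p_t(x,\cdot)^2$, divided by the heat kernel $p_t(x,\cdot)$.\footnote{{\it key words}: first hitting time, caloric measure, equilibrium measure, uniform estimate, Ricci curvature}
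\end{abstract}

\section{Introduction and main results}

We study the density at time $t$ of the first hitting time $\si$ of a closed set $K$ by Brownian motion started at $x\notin K$, jointly with the place of hitting. If $K$ is a ball of $\R^d$, then $\si$ is a first passage time of a Bessel process. Its density was estimated up to constant factors by Byczkowski, Ma{\l}ecki and Ryznar \cite{BMR}, and Uchiyama \cite{U1} found its exact asymptotic form as $t\to\infty$, uniformly in $x$. With the Wiener sausage of a Brownian bridge in view, Uchiyama \cite{U2} then treated a fixed bounded set by enclosing it in a ball. For compact subsets of manifolds, Grigor'yan and Saloff-Coste \cite{GS} obtained upper and lower bounds whose Gaussian exponents do not match. As $t\downarrow0$, what seems to be known for an arbitrary set is the logarithmic asymptotics of the distribution function (see \cite{LL} and its references). We prove one exact formula that applies in all these situations. The set may be irregular and unbounded, and may depend on $x$ and $t$.

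Let $M$ be a connected Riemannian manifold with distance $\rho$ and a measure $m$ of smooth positive density. Let $X$ be the diffusion generated by $L=\frac12{\rm div}_m\nabla$. We assume that $X$ has infinite lifetime, and write $p_s(y,z)$ for its symmetric transition density with respect to $m$. For a closed set $K$ put $\si=\inf\{s\ge0:X_s\in K\}$ and
\[
Q(x,t)(d\xi)=\frac{d}{dt}P_x[\si\le t,\ X_\si\in d\xi],\qquad q(x,t)=\|Q(x,t)\|,
\]
where $\|\cdot\|$ is the total variation norm. By interior regularity for the heat equation, $Q(x,t)$ is a measure whose value on each Borel set is smooth in $x\notin K$ and $t>0$. It vanishes for $x\in K$. For measures, $\mu\sim\nu$ means $\|\mu-\nu\|=o(\|\nu\|)$. In $\R^d$ we put $G_\la(|y|)=\int_0^\infty e^{-\la s}p_s(0,y)ds$.

For $d\ge3$ the known results include the following; there are analogues for $d=2$.

\begin{Thm}\label{known} {\rm(\cite{U1}, \cite{U2})} Let $M=\R^d$, $d\ge3$, and $t\to\infty$.

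{\rm(i)} If $K=\{|y|\le a\}$ and $\la=|x|^2/2t^2$, then uniformly for $|x|>a$
\[
q(x,t)\sim\big[1-(a/|x|)^{d-2}\big]\,p_t(x,0)/G_\la(a).
\]

{\rm(ii)} If $K$ is compact and nonpolar with connected complement, $x$ stays away from $K$ and $|x|/t\to0$, then $q(x,t)\sim{\rm Cap}(K)P_x[\si=\infty]p_t(x,0)$.
\end{Thm}

We shall work under the following condition on the heat kernel, with a constant $A\ge1$: for all $y,z\in M$ and $0<s\le t$,
\begin{equation}\tag{H}
\Big|s\,\partial_s\log p_s(y,z)-\frac{\rho(y,z)^2}{2s}\Big|+\sqrt s\,|\nabla_z\log p_s(y,z)|\le A\Big(1+\frac{\rho(y,z)}{\sqrt s}\Big).
\end{equation}
It is obvious in $\R^d$, and Theorem \ref{ricci} below verifies it in the other cases.

Fix a number $\alpha>0$. Given $x$ and $t$, put $\fa=p_t(x,\cdot)$ and $U=L\fa/\fa=\partial_t\log p_t(x,\cdot)$, and define a measure on $K$ by
\begin{equation}\label{beta}
\beta(d\xi)=\frac\alpha t\int m(dz)\,\fa(z)\,E_z\Big[\exp\Big\{-\frac{\alpha\si}t-\int_0^\si U(X_s)ds\Big\};\ X_\si\in d\xi\Big].
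\end{equation}
Here and below, expressions evaluated at $\si$ are zero on $\{\si=\infty\}$. Let $\omega$ be the $P_x$-probability that $X$ visits $K$ during $[t/2,t]$. Our main result is the following.

\begin{Thm}\label{main} Assume {\rm(H)}. There are positive constants $c,C,\e_0$, depending only on $A$ and $\alpha$, with the following property. For every closed set $K$ and every $x\notin K$, the number $\e=t\|\beta\|$ satisfies
\begin{equation}\label{rare}
c\,\omega\le\e\le C\omega\log(2/\omega).
\end{equation}
If $0<\e\le\e_0$ and $\La=\log(1/\e)$, then
\begin{equation}\label{mainest}
\big\|Q(x,t)-P_x[\si>t]\,\beta\big\|\le C\,\frac{(\log\La)^3}{\sqrt\La}\,P_x[\si>\zeta]\,\|\beta\|,
\end{equation}
where $\zeta$ is the minimum of $t\La^{-4}$ and the first time $s$ at which $\rho(x,X_s)\ge\sqrt t/\La$.
\end{Thm}

Thus $Q(x,t)\sim P_x[\si>t]\,\beta$ whenever $\omega\to0$ and $P_x[\si>\zeta]=O(P_x[\si>t])$, however $M$, $K$, $x$ and $t$ vary. In particular, uniformly over all closed sets,
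\[
Q(x,t)\sim\beta\qquad\mbox{as}\quad\rho(x,K)^2/t\to\infty .
\]

\noindent{\sc Remark 1.} (i) The measure $\beta$ solves a time-independent problem. By an $h$-transform,
\[
\fa(\xi)\beta(d\xi)=\frac\alpha t\int m(dz)\,\fa(z)^2E_z\big[e^{-\alpha\si/t};\ Y_\si\in d\xi\big],
\]
where $Y$ is the diffusion of the weighted manifold $(M,\fa^2m)$ and $\si$ is now its hitting time. So $\fa\beta$ is the equilibrium measure of $K$ for the energy
\[
\int\Big(\frac12|\nabla f|^2+\frac\alpha tf^2\Big)\,p_t(x,\cdot)^2\,dm .
\]
In $\R^d$, $Y$ is an Ornstein--Uhlenbeck process.

(ii) In $\R^d$ the choice $\alpha=d/2$ gives
\begin{equation}\label{osc}
\|\beta\|=\frac d{2t}\int p_t(x,z)\,E_z\Big[\exp\Big\{-\int_0^\si\frac{|X_s-x|^2}{2t^2}ds\Big\}\Big]dz .
\end{equation}
This is increasing and subadditive in $K$. The hazard rate $q(x,t)/P_x[\si>t]$ is thus asymptotically a capacity, that of a harmonic oscillator.

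(iii) Some smallness assumption is unavoidable. Dilations of any one triple $(K,x,t)$ in $\R^d$ give a family, with $t\to\infty$ or $t\downarrow0$, along which nothing changes. The factor $P_x[\si>\zeta]$ allows for nearly closed cavities of $K$ around $x$; compare Remark 1(b) of \cite{U2}. We do not claim that the rate in (\ref{mainest}) is optimal.
\medskip

The next theorem prepares for the use of Theorem \ref{main}. Its point is the two-sided bound on the time derivative with the exact leading term, valid also at the cut locus. Upper bounds of the order $1+\rho^2/s$ are well known (see e.g.\ \cite{X}).

\begin{Thm}\label{ricci} {\rm(i)} Let $M$ be complete, of dimension $n$, with ${\rm Ric}\ge-\kappa$ for some $\kappa\ge0$, and let $m$ be its volume. Then {\rm(H)} holds whenever $\kappa t\le1$, with $A$ depending only on $n$.

{\rm(ii)} For the Bessel process of order $\nu\ge0$ on $(0,\infty)$, {\rm(H)} holds for all $t$, with $A$ depending only on $\nu$.
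\end{Thm}

We give three cases in which $\beta$ reduces to a classical object. The first extends Theorem \ref{known}(ii) to manifolds.

\begin{Cor}\label{cor1} Let $M$ be complete with ${\rm Ric}\ge0$, let $m$ be its volume, and let $X$ be transient. Let $K$ be compact, with equilibrium measure $e_K$, and let $o\in M$. Then, as $t\to\infty$ and $\rho(o,x)/t\to0$,
\[
\big\|Q(x,t)/p_t(x,o)-P_x[\si=\infty]\,e_K\big\|\to0 .
\]
\end{Cor}

For compact $K\subset\R^d$ and $v\ne0$ put $\la=|v|^2/2$. Let $\gamma_v^K$ be the measure on $K$ that charges no polar set and whose $G_\la$-potential equals $e^{v\cdot y}$ quasi-everywhere on $K$.

\begin{Cor}\label{cor2} Let $K\subset\R^d$ be compact and nonpolar. Uniformly for $|x|\ge\sqrt t\log t$, as $t\to\infty$,
\[
Q(x,t)\sim p_t(x,0)\,\gamma^K_{x/t}.
\]
\end{Cor}

For a ball, evaluating the potential at the centre gives $\|\gamma_v^K\|=1/G_\la(a)$, in agreement with Theorem \ref{known}(i). Bounded $|x|/t$ is treated in \cite{U2}. For $|x|/t\to\infty$ that paper obtains a weak limit of the normalized measure $e^{-x\cdot\xi/t}Q(x,t)(d\xi)$, under a regularity condition on $K$; such a limit does not determine $q(x,t)$.

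The third case concerns short times and includes cones and self-similar fractals.

\begin{Cor}\label{cor3} Let $K\subset\R^d$ be closed and nonpolar, with $kK=K$ for some $k>1$. Let $x\neq0$ satisfy $x\cdot y\le-c_*|y|$ for all $y\in K$, where $c_*>0$. Then, as $t\downarrow0$,
\[
q(x,t)\sim F(t)\,t^{d/2-2}e^{-|x|^2/2t},\qquad F(t)=(2\pi)^{-d/2}\lim_{R\to\infty}\big\|\gamma_x^{\,t^{-1}K\cap\{|y|\le R\}}\big\| .
\]
The function $F$ lies between two positive constants and $F(kt)=F(t)$.
\end{Cor}

Theorem \ref{ricci} is proved in Section 2, Theorem \ref{main} in Section 3 and the corollaries in Section 4. For Theorem \ref{main} we show that $K$ matters only during a short initial period and a final period slightly longer than $t/\La$. Over the latter the heat kernel can be frozen. For a fixed bounded set the role of the final period was observed in \cite{U2}. The idea that rare visits come in short clumps, at a rate given by a capacity, is found in Spitzer \cite{S} and, as a general heuristic, in Aldous \cite{A}. What makes it work for all closed sets is the estimate (\ref{decay}) below, which uses nothing about $K$ but the value of $\e$.

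The letters $c,C$ denote positive constants that may change from line to line. In the proof of Theorem \ref{main} they depend only on $A$ and $\alpha$.

\section{Proof of Theorem \ref{ricci}}

{\it Proof of} (i). By rescaling the metric it suffices to prove (H) at $s=1$ when ${\rm Ric}\ge-1$. Then $X$ has infinite lifetime and volumes grow at most exponentially. We use two known estimates, valid for $0<s\le1$ with constants depending only on $n$. The first is the Li--Yau inequality (\cite{LY}, Theorem 1.3):
\begin{equation}\label{LY}
\tfrac12|\nabla\log p_s|^2\le(1+\theta)\,\partial_s\log p_s+C/s+C/\theta\qquad(0<\theta\le1).
\end{equation}
The second consists of the Gaussian bounds (\cite{LY}, \cite{SC}). If $V$ is the volume of the ball of radius $\sqrt s$ about $y$, then
\begin{equation}\label{gauss}
Vp_s(y,z)\ge ce^{-C\rho(y,z)^2/s},\qquad V\,(p_s+s|\partial_sp_s|)(y,z)\le Ce^{-c\rho(y,z)^2/s}.
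\end{equation}
These two estimates also justify the differentiations and integrations by parts below.

Fix $x,y$ and put
\[
\rho=\rho(x,y),\qquad{\cal E}=\partial_s\log p_s(x,y)|_{s=1},\qquad w=\sqrt{2\max({\cal E},0)} .
\]
By (\ref{LY}), ${\cal E}\ge-C$ and $|\nabla\log p_1(x,y)|\le C(1+w)$. So it suffices to show that $|w-\rho|\le C$.

For $0<s<1$ let $f_s=p_s(x,\cdot)$ and $g_s=p_{1-s}(\cdot,y)$. Let $\mu_s=f_sg_s\,m/p_1(x,y)$ be the law of the bridge at time $s$. The semigroup property and an integration by parts give
\begin{equation}\label{energy}
{\cal E}=\int\frac{Lf_s}{f_s}d\mu_s=\int\frac{Lg_s}{g_s}d\mu_s=-\frac12\int\nabla\log f_s\cdot\nabla\log g_s\,d\mu_s .
\end{equation}
This is the conservation of energy known for Schr\"odinger bridges; see \cite{CT}, and \cite{CCG} for its use under curvature conditions. Since $\partial_s(f_sg_s)=\frac12{\rm div}(g_s\nabla f_s-f_s\nabla g_s)$, for $F_s=\rho(x,\cdot)$ and for $F_s=\log f_s$ we have
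\begin{equation}\label{cont}
\frac d{ds}\int F_s\,d\mu_s=\int\Big\{\partial_sF_s+\frac12\nabla F_s\cdot(\nabla\log g_s-\nabla\log f_s)\Big\}d\mu_s .
\end{equation}
Let $a_s$ and $a_s'$ be the norms of $\nabla\log f_s$ and $\nabla\log g_s$ in $L^2(\mu_s)$. Integrating (\ref{LY}) against $\mu_s$, with $\theta=1/(1+w)$, gives $a_s^2\le w^2+Cw+C/s$. The same applies to $g_s$, so
\begin{equation}\label{ab}
a_s\le w+Cs^{-1/2},\qquad a'_s\le w+C(1-s)^{-1/2}.
\end{equation}

Take first $F_s=\rho(x,\cdot)$. Its $\mu_s$-integral tends to $0$ as $s\downarrow0$ and to $\rho$ as $s\uparrow1$. Hence
\[
\rho\le\frac12\int_0^1(a_s+a'_s)ds\le w+C .
\]

For the converse we may suppose $w>0$. By (\ref{energy}), $w^2\le a_sa_s'$, so (\ref{ab}) gives $a_s\ge w-C(1-s)^{-1/2}$. Therefore
\begin{equation}\label{alow}
a_s^2\ge2wa_s-w^2\ge w^2-Cw(1-s)^{-1/2}.
\end{equation}
Take now $F_s=\log f_s$. By (\ref{energy}) the right side of (\ref{cont}) equals $-a_s^2/2$. Jensen's inequality, for $u\log u$ and the probability measure $g_sm$, gives $\int\log f_s\,d\mu_s\ge\log p_1(x,y)$. By (\ref{gauss}), $\sup f_\theta\le Cp_\theta(x,x)$. So for $0<\theta\le1/2$
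\[
\frac12\int_\theta^1a_s^2\,ds\le C+\log\frac{p_\theta(x,x)}{p_1(x,y)}\le\frac{(1+\theta)\rho^2}{2(1-\theta)}+\frac C\theta .
\]
The last step is the usual integration of (\ref{LY}) along a minimal geodesic from $x$ to $y$, run at constant speed during $[\theta,1]$. Insert (\ref{alow}) and choose $\theta=1/(2+\rho)$. This gives $w^2-Cw\le\rho^2+C(1+\rho)$, whence $w\le\rho+C$. \qed

\noindent{\it Proof of} (ii). With respect to $z^{2\nu+1}dz$,
\[
p_s(y,z)=s^{-\nu-1}e^{-(y-z)^2/2s}\,W(yz/s),\qquad W(u)=u^{-\nu}e^{-u}I_\nu(u),
\]
and $W'/W=I_{\nu+1}/I_\nu-1=O(1/(1+u))$. So the first term of (H) is bounded. Also $|\partial_z\log p_s|\le|y-z|/s+Cy/(s+yz)$. The last fraction is at most $C/\sqrt s$ if $y\le2z$, and at most $2|y-z|/s$ otherwise. \qed

\section{Proof of Theorem \ref{main}}

By rescaling we take $t=1$. Put $r=\rho(x,\cdot)$, $b=A+A^2$ and
\[
N_s=\exp\Big\{-\int_0^sU(X_u)du\Big\},\qquad T_sf(z)=E_z[N_sf(X_s)],\qquad\E=\int m(dz)\fa(z)E_z .
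\]
Then $\beta=\alpha\E[e^{-\alpha\si}N_\si;X_\si\in\cdot\,]$. By (H),
\begin{equation}\label{U}
|U-r^2/2|\le A(1+r),\qquad U\ge r^2/4-b,\qquad N_s\le e^{bs}.
\end{equation}
We also write $g_w(z)=P_z[\si\le w]$ and $f_w(z)=E_z[N_\si;\si\le w]$.

\medskip\noindent{\bf 3.1. Preliminary estimates}

\begin{Lem} Let $0<u\le s\le1$, $0<w\le s/2$ and $0\le f\le1$. Then
\begin{gather}
p_u(y,z)\le(s/u)^b\exp\Big\{-\frac{\rho(y,z)^2}4\Big(\frac1u-\frac1s\Big)\Big\}\,p_s(y,z),\label{time}\\
\Big|\log\frac{p_s(y',z)}{p_s(y,z)}\Big|\le A\rho(y,y')\Big(\frac1{\sqrt s}+\frac{\rho(y,z)+\rho(y,y')}s\Big),\label{space}\\
E_y\,e^{\rho(y,X_s)^2/8s}\le C,\qquad P_y\Big[\sup_{u\le s}\rho(y,X_u)\ge R\Big]\le Ce^{-cR^2/s},\label{exit}\\
\fa\le C\fa(x),\label{sup}\\
E_yf(X_s)\le Cs^{-b}e^{Cr(y)^2}\Big(\int f\fa\,dm\Big)^{1/2},\label{CS}\\
q(y,s)\le Cw^{-1}E_y\,g_w(X_s).\label{dens}
\end{gather}
\end{Lem}

\pf By (H), $\partial_s\log p_s\ge\rho^2/4s^2-b/s$, which integrates to (\ref{time}). Integrating the gradient bound along curves gives (\ref{space}).

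For $u\le1/2$, (\ref{time}) with $s=2u$ gives $E_ye^{\rho(y,X_u)^2/8u}\le2^b$. Splitting $[0,s]$ into two halves gives the first bound in (\ref{exit}). The second follows from it by Chebyshev's inequality and the strong Markov property at the exit from the ball of radius $R$.

By (\ref{time}) and (\ref{space}), $p_u(x,\cdot)\le u^{-b}\fa(x)\exp\{Ar(1+r)-r^2(1/u-1)/4\}$. For a fixed small $u$ this is at most $C\fa(x)$. The semigroup property then gives (\ref{sup}).

For (\ref{CS}) use $p_s\le s^{-b}p_1$ and the Schwarz inequality. Indeed, (\ref{space}) and (\ref{exit}) give $\int p_1(y,\cdot)^2\fa^{-1}dm\le Ce^{Cr(y)^2}$.

Finally, for $0<u<w$ and $a>0$, the Markov property at time $s-u$ and (\ref{time}) give
\[
P_y[s<\si\le s+a]\le2^b\int p_s(y,z)P_z[u<\si\le u+a]\,m(dz).
\]
The average of the right side over $u\in(0,w)$ is at most $2^baw^{-1}E_yg_{w+a}(X_s)$. Divide by $a$ and let $a\downarrow0$ to get (\ref{dens}). \qed

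In particular $q(y,s)\le C/s$. We may therefore differentiate the strong Markov identity in $s$. For a stopping time $S$ bounded by a constant less than $s\le1$, this gives
\begin{equation}\label{markov}
Q(y,s)=E_y[\,Q(X_S,s-S);\ \si>S\,].
\end{equation}

The local martingale $N_s\fa(X_s)$ is bounded on bounded time intervals, so $T_s\fa=\fa$. Since $T_s$ is symmetric, $\int\fa\,T_sf\,dm=\int\fa f\,dm$. Thus, for every nonnegative path functional $F$,
\begin{equation}\label{stat}
\E[\,N_s\,F(X_{s+\cdot})\,]=\E[F(X)].
\end{equation}
By (\ref{U}) and (\ref{space}) the negative part of $U$ satisfies $U^-\le C\fa/\fa(x)$. Hence $T_uU^-\le C$ by (\ref{sup}). As $N_s\le1+\int_0^sN_uU^-(X_u)du$, we obtain
\begin{equation}\label{T1}
T_s1\le1+Cs\qquad(s\ge0).
\end{equation}

The next lemma compares $\beta$ with the contribution of a single time window.

\begin{Lem}\label{window} Let $w>0$. Put $B_j=\E[N_\si;\ jw<\si\le(j+1)w,\ X_\si\in\cdot\,]$ for $j\ge1$, and
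\[
\Gamma=\sup_{y\in K,\ s\ge w}\ \sum_{i\ge0}e^{-\alpha(s+iw)}\,T_{s+iw}f_w(y).
\]
Then
\[
\Big\|\beta-\frac{\alpha B_1}{e^{\alpha w}-1}\Big\|\le\alpha\int f_w\fa\,dm+(e^{\alpha w}-1+\Gamma)\,\|\beta\| .
\]
\end{Lem}

\pf Splitting $\beta$ according to the window that contains $\si$ gives
\[
\Big\|\beta-\alpha\sum_{j\ge1}e^{-\alpha jw}B_j\Big\|\le\alpha\int f_w\fa\,dm+(e^{\alpha w}-1)\|\beta\| .
\]
Let $\si'$ be the first time, not less than $(j-1)w$, at which $X$ is in $K$. By (\ref{stat}),
\[
B_1=\E[N_{\si'};\ jw<\si'\le(j+1)w,\ X_{\si'}\in\cdot\,].
\]
The part of this expectation on $\{\si\ge(j-1)w\}$ is $B_j$. So $B_1-B_j$ is a positive measure, and
\begin{equation}\label{B1Bj}
\|B_1-B_j\|\le\E[N_{jw}f_w(X_{jw});\ \si<(j-1)w].
\end{equation}
The right side equals $\E[N_\si\,T_{jw-\si}f_w(X_\si);\ jw-\si>w]$. Multiply by $\alpha e^{-\alpha jw}=\alpha e^{-\alpha\si}e^{-\alpha(jw-\si)}$ and sum over $j$. The total is at most $\Gamma\|\beta\|$. \qed

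\noindent{\bf 3.2. Proof of (\ref{rare}) and (\ref{mainest})}
\medskip

The proof has five parts. Parts 1 and 3 give (\ref{rare}). Parts 3 and 5 compare $\beta$ and $Q$, respectively, with the same measure $B_1$; Parts 2 and 4 supply the estimates for this.

\medskip
{\it Part 1: Upper bound on $\e$.} For $0<w\le1$, (\ref{stat}) gives
\[
\E[N_\si;\ jw\le\si\le(j+1)w]\le\int f_w\fa\,dm\le e^b\int g_w\fa\,dm\qquad(j\ge0).
\]
Hence $\e\le Cw^{-1}\int g_w\fa\,dm$; in particular $\e$ is finite. If $\omega=0$, then $g_{1/2}=0$ almost everywhere and $\e=0$. Conversely, $\e=0$ implies $\omega=0$.

If $\omega>0$, use (\ref{exit}) to choose $R^2=C\log(2/\omega)\ge2$ with $\int_{r>R}\fa\,dm\le\omega$. Take $w=R^{-2}$. By (H), $\fa\le Cp_{1-w}(x,\cdot)$ on $\{r\le R\}$. So $\int g_w\fa\,dm\le C\omega$, which gives the second inequality of (\ref{rare}).

\medskip
From now on $0<\e\le\e_0$, with $\e_0$ small enough for the inequalities below. Put
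\[
\ell=\log\La,\qquad h=\frac1\La,\qquad\tau=\frac{\ell^2}\La,\qquad\delta=\frac1{\La^4},\qquad\eta=\frac{\ell^3}{\sqrt\La}.
\]
Note that $e^{-c\ell^2}$ is eventually smaller than every power of $1/\La$. By (\ref{exit}) there is $C_1$ such that, with $R_1=C_1\sqrt\La$, for all $y$
\begin{equation}\label{bad}
P_y\Big[\sup_{u\le1}\rho(y,X_u)\ge R_1/2\Big]\le\e^2,\qquad P_y\Big[\sup_{u\le2\tau}\rho(y,X_u)\ge C_1\ell\Big]\le\e^2 .
\end{equation}

\medskip
{\it Part 2: Decay at the rate $\La$.} Let $0\le f\le1$ and $\int f\fa\,dm\le\e^{1/2}$. By (\ref{CS}) there is $c_0>0$ such that, with $R_0=c_0\sqrt\La$,
\begin{equation}\label{near}
E_yf(X_s)\le\e^{1/8}\qquad(r(y)\le2R_0,\ \ h/2\le s\le1).
\end{equation}
We claim that for all $y\in M$ and $s\ge0$
\begin{equation}\label{decay}
T_sf(y)\le C(1+s)\,e^{-c\La\min(s,1)} .
\end{equation}
For $s\le h$ this follows from $N_s\le e^{bs}$. Let $h\le s\le1$, and let $S$ be the first time at which $r(X)\le R_0$. On $\{S>s/2\}$, (\ref{U}) gives $N_s\le e^be^{-R_0^2s/8}$. The event $\{S\le s/2\}$ contributes at most $e^b\e^{1/8}\le e^be^{-\La s/8}$, by (\ref{near}) and the strong Markov property. This proves (\ref{decay}) for $s\le1$. For $s>1$ write $T_s=T_{s-1}T_1$ and use (\ref{T1}).

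\medskip
{\it Part 3: Comparison of $\beta$ with $B_1$.} Let $h\le w\le1$. We have $f_w\le e^b$ and $\int f_w\fa\,dm\le C\e$, so (\ref{decay}) applies to $e^{-b}f_w$. By (\ref{stat}),
\[
\int f_w\fa\,dm=\int_0^1\E[N_sf_w(X_s)]\,ds .
\]
We split the expectation according as $s<\si$ or $s\ge\si$. The first part is
\[
\int_0^1\E[N_\si;\ s<\si\le s+w]\,ds\le w\,\E[N_\si;\si\le2]\le Cw\e .
\]
The second is at most $\E[N_\si;\si\le1]\sup_y\int_0^1T_sf_w(y)ds\le C\e/\La$. Hence
\begin{equation}\label{short}
\int f_w\fa\,dm\le Cw\e\qquad(h\le w\le1).
\end{equation}
By (\ref{bad}), outside a set of $\E$-probability $2\e^2$ we have $r(X_u)\le R_1$ for all $u\le1$. There $N_\si\ge c$ if $\si\le h$. So (\ref{short}) gives
\begin{equation}\label{gh}
\int g_h\fa\,dm\le C\e/\La .
\end{equation}
Cover $[1/2,1]$ by at most $\La$ intervals $[u,u+h]$ with $1/2\le u\le1$, and use $p_u(x,\cdot)\le2^b\fa$. Then (\ref{gh}) gives $\omega\le C\e$. For $\e>\e_0$ this inequality is trivial, so (\ref{rare}) is proved.

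Now apply Lemma \ref{window} with $w=\tau$; in the rest of this section $B_1$ refers to this choice. By (\ref{decay}), $\Gamma\le C\tau^{-1}e^{-c\ell^2}\le\tau$. Also $\alpha/(e^{\alpha\tau}-1)=\tau^{-1}(1+O(\tau))$. Together with (\ref{short}) this gives
\begin{equation}\label{ell}
\|\beta-B_1/\tau\|\le C\tau\e .
\end{equation}

\medskip
{\it Part 4: Visits at intermediate times.} Let $r(y)\le1/\La$ and $1-\delta\le t'\le1$. Let $J$ be the $P_y$-probability that $X$ visits $K$ both during $[\delta,t'-\tau]$ and during $[t',t'+h]$. We claim that
\begin{equation}\label{twice}
P_y[\delta<\si\le1]\le\La^C\e,\qquad J\le\La^Ce^{-c\ell^2}\e .
\end{equation}
By (\ref{time}) and (\ref{space}),
\begin{equation}\label{dom}
p_u(y,z)\le C\La^{4b}\,e^{-(1-u)\rho(y,z)^2/4}\,\fa(z)\qquad(\delta\le u\le1,\ \ r(z)\le R_1).
\end{equation}
Moreover $P_y[r(X_u)>R_1]\le\e^2$. Hence, by (\ref{gh}), a visit during $[u,u+h]$ has probability at most $\La^C\e$. Summing over at most $\La+1$ such intervals gives the first bound.

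For the second, it likewise suffices to fix $u\in[\delta,t'-\tau]$ and to bound the probability of visits during both $[u,u+h]$ and $[t',t'+h]$. We may assume $r(X_u)\le R_1$. There are three cases.

If $r(X_u)\ge R_0$, the exponential in (\ref{dom}) is at most $e^{-c\ell^2}$, because $1-u\ge\tau$. The first visit alone then has probability at most $\La^Ce^{-c\ell^2}\e$.

The event $\{r(X_u)<R_0,\ r(X_{u+h})>2R_0\}$ has probability at most $Ce^{-c\La^2}$ by (\ref{exit}).

If $r(X_u)<R_0$ and $r(X_{u+h})\le2R_0$, condition on the path up to time $u+h$. Since $t'-u-h\ge h$, (\ref{near}) with $f=g_h$ bounds the conditional probability of the second visit by $\e^{1/8}$. This case contributes at most $\La^C\e^{9/8}$, and (\ref{twice}) follows.

\medskip
{\it Part 5: Comparison of $Q$ with $B_1$.} Keep $y$ and $t'$ as in Part 4. For $\tau\le s\le2\tau$ put
\[
\nu_s=E_y[\,Q(X_{t'-s},s);\ \si>\delta\,].
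\]
By (\ref{markov}), $Q(y,t')$ is the same expectation taken on $\{\si>t'-s\}$. So (\ref{dens}) with $w=h$ and (\ref{twice}) give
\begin{equation}\label{nu}
\|\nu_s-Q(y,t')\|=E_y[\,q(X_{t'-s},s);\ \delta<\si\le t'-s\,]\le C\La J\le\eta\e .
\end{equation}
By the Markov property at time $\delta$,
\begin{equation}\label{avg}
\frac1\tau\int_\tau^{2\tau}\nu_s\,ds=\frac1\tau E_y[\,\Theta(X_\delta);\ \si>\delta\,],
\end{equation}
where
\[
\Theta(y')=\int m(dz)\,E_z[\,p_{t'-\delta-\si}(y',z);\ \tau<\si\le2\tau,\ X_\si\in\cdot\,].
\]
Since $q(z,s)\le C/s$, we have $\|\Theta(y')\|\le C$ for every $y'$. By (\ref{exit}), $P_y[r(X_\delta)>2/\La]\le Ce^{-c\La^2}\le\e^2$. So only $y'$ with $r(y')\le2/\La$ need be considered.

The measures $\Theta(y')$ and $B_1$ are integrals over the same set of paths, with the respective weights $p_{t'-\delta-\si}(y',z)$ and $\fa(z)N_\si$. Call a path from $z$ good if $r(z)\le R_1$ and it stays within distance $C_1\ell$ of $z$ up to time $2\tau$. The two weights are at most $Cp_1(y',z)$ and $C\fa(z)$. So by (\ref{bad}) the other paths contribute $O(\e^2)$ to either measure.

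Consider a good path with $\si\le2\tau$. Replace $y'$ by $x$ using (\ref{space}), and integrate (H) over $[t'-\delta-\si,1]$. This gives
\[
\log\frac{p_{t'-\delta-\si}(y',z)}{\fa(z)}=-\frac{\si r(z)^2}2+O\Big(\frac{R_1}\La+(\delta+\tau^2)R_1^2+\tau R_1\Big).
\]
On the other hand, by (\ref{U}),
\begin{equation}\label{Ngood}
\log N_\si=-\frac{\si r(z)^2}2+O(\tau R_1\ell).
\end{equation}
Both error terms are $O(\eta)$, so the ratio of the weights is $1+O(\eta)$. Hence $\|\Theta(y')-B_1\|\le C\eta\|B_1\|+C\e^2$. Combining this with (\ref{ell}), (\ref{nu}) and (\ref{avg}), we get $\|Q(y,t')-P_y[\si>\delta]\beta\|\le C\eta\e$. The first bound in (\ref{twice}) turns this into
\[
\big\|Q(y,t')-P_y[\si>t']\,\beta\big\|\le C\eta\e\qquad(r(y)\le1/\La,\ \ 1-\delta\le t'\le1).
\]
Finally, substitute $(y,t')=(X_\zeta,1-\zeta)$ and take the $P_x$-expectation on $\{\si>\zeta\}$. By (\ref{markov}) and the strong Markov property the result is (\ref{mainest}). \qed

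\section{Asymptotics for particular sets}

{\it Proof of Corollary \ref{cor1}.} By Theorem \ref{ricci}, (H) holds at all times. Take $\alpha=b$. We do not rescale time here, so Lemma \ref{window} holds with $b/t$ in place of $\alpha$, and $e^{-bs/t}N_s\le1$.

Let $K'$ be the closed unit neighbourhood of $K$. The rescaled forms of (\ref{sup}) and (\ref{space}) give $P_y[X_u\in K']\le Cp_u(o,o)$ for all $y\in M$ and $u\ge1$. After a visit to $K$, the expected time spent in $K'$ during the next unit of time is at least $c$. Put $I(w)=\int_w^\infty p_u(o,o)du$, which is finite by transience. It follows that for $1\le w\le t$
\[
\Gamma\le CI(w),\qquad\sup_xP_x[t<\si<\infty]\le CI(t).
\]

Fix $w$, and let $t\to\infty$ with $\rho(o,x)/t\to0$. By (H), $U\to0$ locally uniformly and $|\log(\fa(z)/\fa(o))|\le o(1)(1+\rho(o,z)^2)$. By (\ref{exit}) and polynomial volume growth, dominated convergence applies. It gives $\int f_w\fa\,dm=O(\fa(o))$ and, in total variation,
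\[
\frac{B_1}{w\fa(o)}\ \longrightarrow\ \frac1w\int m(dz)P_z[\,w<\si\le2w,\ X_\si\in\cdot\,].
\]
The right side tends to $e_K$ in total variation as $w\to\infty$. Indeed, the time and place of the last visit to $K$ have the $P_z$-law $p_u(z,\xi)\,du\,e_K(d\xi)$ on $u>0$ (the last exit formula, cf.\ \cite{Ch}). So, by time reversal, $\int m(dz)P_z[s<\si\le s+1,X_\si\in\cdot\,]$ decreases to $e_K$ as $s\to\infty$.

Lemma \ref{window} now shows that $\beta/\fa(o)\to e_K$. Moreover $\e\le Ct\,p_t(o,o)\to0$, since $p_u(o,o)$ is decreasing and integrable at infinity. Theorem \ref{main} completes the proof. (If $\e=0$, then $Q(x,t)=0$ by (\ref{dens}).) \qed

From now on $M=\R^d$ and $\alpha=d/2$. Let $K$ be compact, $v\ne0$ and $\la=|v|^2/2$. Put
\[
B'(du,d\xi)=\int dz\,e^{v\cdot z}E_z[e^{-\la\si};\ \si\in du,\ X_\si\in d\xi].
\]
The measure $e^{v\cdot z}dz$ is invariant for the kernels $e^{-\la s}p_s$. So, as in Lemma \ref{window}, the density of $B'$ in $u>0$ is nonincreasing. Its limit $\gamma$ charges no polar set. Let $\nu$ be a measure on $K$ with bounded potential $G_\la\nu$. The first entrance decomposition of $p_s$ gives
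\[
\int e^{v\cdot y}\nu(dy)=\int_{u<s}B'(du,d\xi)\,e^{-\la(s-u)}\int p_{s-u}(\xi,y)\nu(dy).
\]
As $s\to\infty$ the right side tends to $\int G_\la\nu\,d\gamma$. Hence $\gamma=\gamma_v^K$. Taking for $\nu$ the $\la$-equilibrium measure $e_K^\la$, we obtain
\begin{equation}\label{gamma}
\|\gamma_v^K\|=\int e^{v\cdot y}e^\la_K(dy)=\lim_{s\to\infty}\frac1s\int e^{v\cdot z}E_z[e^{-\la\si};\si\le s]\,dz .
\end{equation}
The last expression is increasing and subadditive in $K$.

\begin{Lem}\label{lin} Let the compact set $K$, the point $x$ and the time $t$ vary so that
\[
D:=|x|/\sqrt t\to\infty,\qquad\sup_{y\in K}|y|/\sqrt t\to0,\qquad\e\ge\exp\{-D^2/2-D^{5/4}\}.
\]
Then $Q(x,t)\sim\beta\sim p_t(x,0)\gamma^K_{x/t}$.
\end{Lem}

\pf By scaling take $t=1$, so that $v=x$ and $\la=D^2/2$. We have $P_x[\si\le1]\le Ce^{-cD^2}$. Hence (\ref{rare}) and the hypothesis give $cD^2\le\La\le D^2$. By Theorem \ref{main} and (\ref{ell}), $Q(x,1)\sim\beta\sim B_1/\tau$.

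Put $B_j'=\fa(0)B'((j\tau,(j+1)\tau],\cdot)$. We first show that $B_1\sim B_1'$. Choose $a\to0$ with $a\ge D^{-1/4}$ and $K\subset\{|y|\le a/2\}$. We have $\fa(z)=\fa(0)e^{x\cdot z-|z|^2/2}$. Starting points with $|z|>a$ contribute to either measure at most
\[
C\fa(0)\int_{|z|>a}e^{D|z|-c|z|^2/\tau}dz\le\exp\{-D^2/2-D^{4/3}\}=o(\tau\e).
\]
Among paths from $|z|\le a$, those that move by more than $C_1\ell$ before time $2\tau$ contribute $O(\e^2)$. For the others (\ref{Ngood}) holds, since $r(z)=O(\sqrt\La)$. As $r(z)^2=D^2+O(D)$ and $\tau D\to0$, it gives $\fa(z)N_\si=(1+o(1))\fa(0)e^{x\cdot z-\la\si}$. Thus $B_1\sim B_1'$.

The argument for (\ref{B1Bj}) shows that $B_j'\le B_1'$ and
\begin{align*}
\|B_1'-B_j'\|&\le\fa(0)e^{-\la j\tau}\int e^{x\cdot z}P_z[\si<(j-1)\tau]\,dz\\
&\le\fa(0)e^{-\la(j-1)\tau}B'([0,\tau]\times K)+\sum_{i=1}^{j-2}e^{-\la(j-i-1)\tau}\|B_1'\| .
\end{align*}
Let $j\to\infty$. Then $B_j'\to\tau\fa(0)\gamma_x^K$. Since $\la\tau\ge c\ell^2\to\infty$, we get $B_1'\sim\tau\fa(0)\gamma_x^K$. \qed

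\noindent{\it Proof of Corollary \ref{cor2}.} Only the lower bound on $\e$ in Lemma \ref{lin} has to be checked. Let $K\subset\{|y|\le R\}$. The function $w\mapsto\int g_w\,dz$ is positive, increasing and subadditive, so it is at least $cw$ for $w\le1$. Paths that are outside $\{|y|\le R+1\}$ at some time before $\si$ contribute $O(e^{-c/w})$ to it. Take $w=D^{-2}$. On the remaining paths the exponential in (\ref{osc}) is bounded below. Also $p_t(x,z)\ge\exp\{-D^2/2-CD\}$ on them, because $\log t\le D$. Hence $\e\ge\exp\{-D^2/2-CD\}$. \qed

\noindent{\it Proof of Corollary \ref{cor3}.} Write $\beta(K)$ to show the dependence on the set, and put $D=|x|/\sqrt t$. Let $K_t=K\cap\{|y|\le t^{3/4}\}$ and $K_t'=K\cap\{|y|\ge t^{3/4}\}$. On $K_t'$ we have $|y-x|^2\ge|x|^2+2c_*t^{3/4}$. L\'evy's maximal inequality and (\ref{rare}) therefore give
\[
t\|\beta(K_t')\|\le t^{-C}\exp\{-D^2/2-c_*t^{-1/4}\}.
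\]
The set $K_1$ is nonpolar. For small $t$, $K_t$ contains $sK_1$ for some $s\in[t,kt]$. Consider the paths that hit $sK_1$ by time $s^2$ while staying in $\{|y|\le Cs\}$. By scaling they have measure $cs^d$ under $\int dz\,P_z$. Restricting (\ref{osc}) to them gives
\[
t\|\beta(K_t)\|\ge ct^{d/2}e^{-D^2/2}.
\]
Since (\ref{osc}) is increasing and subadditive, $\|\beta(K)\|\sim\|\beta(K_t)\|$. Now apply Theorem \ref{main} to $K$ and Lemma \ref{lin} to $K_t$. With Brownian scaling they give
\[
q(x,t)\sim p_t(x,0)\|\gamma_{x/t}^{K_t}\|=p_t(x,0)\,t^{d-2}\,\big\|\gamma_x^{\,t^{-1}K\cap\{|y|\le t^{-1/4}\}}\big\| .
\]

For a unit cube centred at $y$, the mass (\ref{gamma}) with $v=x$ is a constant times $e^{x\cdot y}$. These masses are summable over the lattice cubes that meet the cone $\{x\cdot y\le-c_*|y|\}$, which contains $t^{-1}K$. By subadditivity, the limit defining $F(t)$ is uniform in $t$ and bounded above. It is bounded below by the first expression in (\ref{gamma}), since $t^{-1}K$ contains $sK_1$ for some $s\in[1,k]$. Finally, $F(kt)=F(t)$ because $kK=K$. \qed

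\end{document}
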